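\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathcal{S}^{d-1}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Sharp dimension thresholds for maximal projection tests of uniformity on the hypersphere}
\author{Claude}
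\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borodavka and Ebner test uniformity on $\Sp$ by maximizing the $\beta$th empirical moment of the projected data over all directions. For fixed $d$ they show that the null law of their statistic is asymptotically that of the maximum of a squared Gaussian process. We determine how fast $d$ may grow with the sample size $n$ if this approximation is to hold in Kolmogorov distance. For each $\beta\ge3$ the distance tends to $0$ if $d^{\beta-1}/n$ stays below a critical constant, and it tends to $1$ if $d^{\beta-1}/n$ stays above it. The constant is given by a one-dimensional variational formula. For $\beta=2$ the approximation holds if and only if $d^{7/3}/n\to0$. The proofs combine a delocalization property of the optimal direction with an interpolation based on Stein kernels. For $\beta=4$ we also show that the ground state energy of an associated spherical spin glass has diverging fluctuations.
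\end{abstract}

\section{Introduction}\label{sec:intro}
Let $U,U_1,\ldots,U_n$ be independent identically distributed (iid.) random vectors on the unit hypersphere $\Sp\subset\R^d$, $d\ge2$. A basic problem of directional statistics is to test the hypothesis $H_0$ that their law is uniform. For $\beta\in\N$, Borodavka and Ebner \cite{BE} reject $H_0$ for large values of
\[
T_{n,\beta}=\max_{b\in\Sp}Z_{n,\beta}^2(b),\qquad Z_{n,\beta}(b)=\frac1{\sqrt n}\sum_{j=1}^n\left((b^\top U_j)^\beta-\psi_d(\beta)\right),
\]
where $\psi_d(\beta)$ is the mean of $(b^\top U)^\beta$ under $H_0$. We assume $H_0$ throughout. The main theorem of \cite{BE}, Theorem 2.1, states that for fixed $d$ the process $Z_{n,\beta}$ converges weakly to the centred Gaussian process $Z_\beta$ with the same covariance kernel. Consequently
\[
\Delta_{n,\beta}(d)=\sup_{x\in\R}\Big|\Pb(T_{n,\beta}\le x)-\Pb\Big(\max_{b\in\Sp}Z_\beta^2(b)\le x\Big)\Big|
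\]
tends to zero for fixed $d$, which justifies critical values simulated from $Z_\beta$. High-dimensional theory for larger $\beta$ is named as an open problem in Section 8 of \cite{BE}. We treat its null part and ask for which sequences $d=d_n$ one has $\Delta_{n,\beta}(d)\to0$.

For $\beta=1$ the test is the Rayleigh test, and no restriction on $d_n$ is needed, see \cite{PV}. For $\beta=2$ the statistic is a squared spectral norm. For $\beta=3,4$ it is an analogue of the skewness and kurtosis measures of Malkovich and Afifi \cite{MA}, and in general it is the squared injective norm of a centred sample moment tensor.

Three lines of work are closest to our question. First, Al-Ghattas, Chen and Sanz-Alonso \cite{ACS} determine the order of magnitude of such norms, which changes when $n$ is of order $d^{\beta-1}$. Results on the size of the norm, even with the exact constant, cannot give $\Delta_{n,\beta}(d)\to0$, because the norm fluctuates on a much smaller scale than its mean. Second, De and Kunisky \cite{DK} show that the off-diagonal part of a moment tensor of Gaussian vectors becomes Gaussian in total variation at sample size $d^\beta$ for odd $\beta$ and $d^{3\beta/2}$ for even $\beta$. Third, Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK} prove nearly optimal Gaussian approximations for maxima with arbitrary covariance. Applied to a net of the sphere, their bounds need $n\gg d^3$ even for bounded summands, while our standardized summands reach the order $d^{\beta/2}$.

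We show that for every $\beta\ge3$ the approximation holds up to an exact critical value of $d^{\beta-1}/n$ and fails completely beyond it. In particular, the skewness-type test is correctly calibrated with a constant multiple of $d^2$ observations. For $\beta=2$ the boundary is $n\asymp d^{7/3}$.

Several ingredients of the proofs come from earlier work. We separate large and small projections as in covariance estimation \cite{ALPT}, and we maximize over bands of the sphere as in tensor PCA \cite{JLM}. The interpolation of a smoothed maximum follows \cite{Ch05} and, with a random covariance kernel, \cite{NPV}. Our bound for near-maximizers adapts perturbation arguments for Gaussian fields, see \cite{DEZ}, and uses the rotation of Maurey and Pisier \cite{Pi}.

Section \ref{sec:main} states the thresholds. Section \ref{sec:comp} compares $T_{n,\beta}$ with its Gaussian counterpart, and Section \ref{sec:fluct} gives the required lower bounds on the fluctuations of the latter. Section \ref{sec:concl} lists open questions. Appendix \ref{app:A} collects the quoted results, Appendix \ref{app:B} contains technical lemmas, and Appendix \ref{app:C} proves the main results.

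\section{Asymptotic null distribution in growing dimension}\label{sec:main}
Fix $\beta\ge2$. If $N_1,N_2$ are standard normal with correlation $x$, the covariance of $N_1^\beta$ and $N_2^\beta$ is
\[
\xi(x)=\sum_{\substack{1\le k\le\beta\\ \beta-k\text{ even}}}\frac1{k!}\left(\frac{\beta!}{(\beta-k)!!}\right)^2x^k .
\]
Put $e(1)=0$ and
\begin{equation}\label{eq:e}
e(q)=\frac12\inf_\phi\left\{\xi'(q)\phi(q)+\int_q^1\Big(\xi''(x)\phi(x)+\frac1{\phi(x)}\Big)\dd x\right\},\qquad 0\le q<1,
\end{equation}
where $\phi$ ranges over the continuous, positive, nonincreasing, concave functions on $[q,1]$. Define
\begin{equation}\label{eq:s}
s_\beta=\inf_{0<q\le1}\frac{e(0)-e(q)}{q^{\beta/2}} .
\end{equation}
For $q=0$ the infimum in \eqref{eq:e} is attained at some $\phi_0$, see Theorem \ref{thm:CS}. Restrict $\phi_0$ to $[q,1]$ and use $\xi'(q)\phi_0(q)\le\xi'(0)\phi_0(0)+\int_0^q\xi''\phi_0$. This gives
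\begin{equation}\label{eq:gap}
e(0)-e(q)\ge\frac{q}{2\phi_0(0)},
\end{equation}
so $0<s_\beta\le e(0)<\infty$.

\begin{theorem}\label{thm:main}
Let $U_1,\ldots,U_n$ be iid. and uniform on $\Sp$, where $d=d_n\ge2$ is an arbitrary sequence, and let $n\to\infty$.
\begin{enumerate}[label=\roman*)]
\item If $\beta\ge3$ and $\limsup d^{\beta-1}/n<s_\beta^2$, then $\Delta_{n,\beta}(d)\to0$.
\item If $\beta\ge3$ and $\liminf d^{\beta-1}/n>s_\beta^2$, then $\Delta_{n,\beta}(d)\to1$. More precisely, $d^{\beta-1}\max_bZ_\beta^2(b)\to e(0)^2$ in probability, whereas $\Pb(d^{\beta-1}T_{n,\beta}>e(0)^2+\eps)\to1$ for some $\eps>0$.
\item $\Delta_{n,2}(d)\to0$ if and only if $d^{7/3}/n\to0$.
\end{enumerate}
\end{theorem}

The law of $\max_bZ_\beta^2(b)$ is continuous, so we obtain the following statement on the size of the test.

\begin{corollary}
Let $\alpha\in(0,1)$, and reject $H_0$ if $T_{n,\beta}$ exceeds the $(1-\alpha)$-quantile of $\max_bZ_\beta^2(b)$. The probability of a false rejection tends to $\alpha$ in case i) of Theorem \ref{thm:main}, and to $1$ in case ii). For $\beta=2$ it tends to $\alpha$ if $d^{7/3}/n\to0$.
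\end{corollary}

\begin{remark}
The constant $s_\beta$ has a simple meaning. The maximum of $d^{(\beta-1)/2}Z_\beta$ over the directions with $(b^\top U_1)^2=q$ is close to $e(q)$. In such a direction the single observation $U_1$ contributes $(d^{\beta-1}/n)^{1/2}q^{\beta/2}$ to $d^{(\beta-1)/2}Z_{n,\beta}$. By \eqref{eq:s}, the threshold is the point at which it starts to pay to turn $b$ towards one observation. Part i) says that nothing else disturbs the approximation, even on the scale of the fluctuations. A diagonal argument based on i) and ii) shows that both limits $0$ and $1$ occur along sequences with $d^{\beta-1}/n\to s_\beta^2$.
\end{remark}

\begin{example}
Proposition 1 of \cite{CS} gives $e(q)=\sqrt{(1-q)\xi'(1)}$ for $q\ge(\beta-2)^2/(\beta-1)^2$. The following values are numerical evaluations and are not used in the proofs. In both cases \eqref{eq:gap} shows that smaller $q$ do not contribute to \eqref{eq:s}.
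\begin{itemize}
\item Case $\beta=3$: $\xi(x)=9x+6x^3$, $\phi_0(0)\approx0.198$, $e(0)\approx5.189$ and $s_3^2\approx15.9$.
\item Case $\beta=4$: $\xi(x)=72x^2+24x^4$, $\phi_0(0)=1/12$, $e(0)\approx15.26$ and $s_4^2\approx163$.
\end{itemize}
\end{example}

\section{Optimal directions and Gaussian comparison}\label{sec:comp}
We rescale by putting $X=\sqrt d\,U$, $X_j=\sqrt d\,U_j$, $f(x)=x^\beta-d^{\beta/2}\psi_d(\beta)$ and
\[
H(b)=d^{\beta/2}Z_{n,\beta}(b)=\frac1{\sqrt n}\sum_{j=1}^nf(b^\top X_j),\qquad G=d^{\beta/2}Z_\beta,\qquad W=W_t=\sqrt t\,H+\sqrt{1-t}\,G .
\]
Here $t\in[0,1]$, and $G$ is independent of the sample. Thus $\Delta_{n,\beta}(d)$ is the Kolmogorov distance between $\|H\|_\infty$ and $\|G\|_\infty$. Write $\ell=\log d$ and $r_n=(d^{\beta-1}/n)^{1/2}$. The essential range is
\begin{equation}\label{eq:range}
d\to\infty,\qquad d^{5/4}\le n\le d^{4\beta},\qquad r_n=O(1).
\end{equation}
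We call a sequence \emph{subcritical} if \eqref{eq:range} holds and either $\beta=2$ or $\limsup r_n<s_\beta$.

A quantity is \emph{negligible} if it is $O(d^{-L})$ for every $L$. An event holds with overwhelming probability (w.o.p.) if its complement has negligible probability, uniformly in $t$. In such a statement, $o(1)$ means that the statement holds with any fixed $\eps>0$ in its place. Constants $C$ may change from line to line and do not depend on $n$, $d$ or $t$.

Below the threshold, an optimal direction is almost as far from every observation as a fixed direction would be.

\begin{prop}\label{prop:deloc}
For a subcritical sequence, w.o.p. every $b\in\Sp$ with $|W(b)|\ge\|W\|_\infty-d^{-1/2}$ satisfies $\max_{j\le n}|b^\top X_j|\le C\ell$.
\end{prop}

This allows us to compare $H$ and $G$ as if $f$ were bounded. Let
\[
Q_d(w)=\sup_{x\in\R}\Pb(x\le\|G\|_\infty\le x+w)
\]
be the concentration function of the Gaussian maximum.

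\begin{prop}\label{prop:comp}
Consider a subcritical sequence.
\begin{enumerate}[label=\roman*)]
\item Uniformly in $w\ge1/d$,
\[
\Delta_{n,\beta}(d)\le Q_d(w)+C\sqrt{\frac dn}\left(\frac1{w^2}+\frac{\sqrt d}{w}\right)+o(1).
\]
\item If $\beta=3$, then $\Delta_{n,3}(d)\le Q_d(w)+o(1)$ for each fixed $w>0$.
\end{enumerate}
\end{prop}

For $\beta=3$, $n\asymp d^2$ and fixed $w$, the error in i) is of order one. Part ii) removes it by exploiting that $f$ is odd.

\section{Fluctuations of the Gaussian maximum}\label{sec:fluct}
\begin{prop}\label{prop:anti}
\begin{enumerate}[label=\roman*)]
\item For each $\beta$ we have $Q_d(w)\le Cw\sqrt d$.
\item If $\beta=2$, then $\lim_{\eps\to0}\limsup_{d\to\infty}Q_d(\eps d^{-1/6})=0$.
\item If $\beta=3$, then $\limsup_{d\to\infty}Q_d(w)\le Cw$ for each $w>0$.
\item If $\beta=4$, then $\lim_{d\to\infty}Q_d(L/\sqrt d)=0$ for each $L>0$.
\end{enumerate}
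\end{prop}

Parts i) and ii) are consequences of known results, and i) suffices for $\beta\ge5$. For $\beta=4$ and $n\asymp d^3$, Proposition \ref{prop:comp} only resolves windows that are large compared with $d^{-1/2}$, so we need iv). In the language of spin glasses, iv) says that the extensive ground state energy of the spherical model with mixture $72x^2+24x^4$ does not concentrate in any interval of bounded length.

\section{Conclusion and outlook}\label{sec:concl}
Theorem \ref{thm:main} and the known result for the Rayleigh test describe the range of validity of the Gaussian approximation for the whole family $(T_{n,\beta})$. Only the window $d^{\beta-1}/n=s_\beta^2+o(1)$ is excluded, and its width remains to be determined. We have not identified a limit law for the standardized maximum of $Z_\beta^2$ as $d\to\infty$ when $\beta\ge3$. By Theorem \ref{thm:main}, any such law carries over to $T_{n,\beta}$ below the threshold. The power of the tests against high-dimensional local alternatives is also open.

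\appendix
\section{Some facts on Gaussian processes, spin glasses and random matrices}\label{app:A}
The letter $N$ denotes a standard normal vector in $\R^d$, and $\|\cdot\|_{\rm sg}$ is the sub-Gaussian norm. Recall that $\|v^\top X\|_{\rm sg}\le C\|v\|$. We use Gaussian concentration and the inequalities of Bernstein, McDiarmid, Dudley and Sudakov--Fernique without reference. A polynomial $P$ of degree $\beta$ is a trigonometric polynomial on each great circle, so it is $\beta\|P\|_\infty$-Lipschitz on $\Sp$ for the geodesic distance. This applies to $H$, $G$ and $W$.

For a polynomial $\zeta$ with nonnegative coefficients and $\zeta(0)=0$, let $\Xi_\zeta$ be the centred Gaussian process on $\Sp$ with kernel $\zeta(b^\top c)$. Writing $N=\|N\|U$ shows that the kernel of $G$ equals $a_d\xi(b^\top c)$ plus a constant, where $a_d=d^\beta/\E\|N\|^{2\beta}=1+O(1/d)$. This kernel integrates to zero over $c$, because $f(c^\top X)$ does. Hence
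\begin{equation}\label{eq:rep}
\E G(b)G(c)=a_d\big(\xi(b^\top c)-\bar\xi\big),\qquad G\overset{\mathcal D}{=}\sqrt{a_d}\,(\Xi_\xi-\bar\Xi_\xi),
\end{equation}
where $\bar\Xi_\xi$ is the spherical average of $\Xi_\xi$. Its variance is $\bar\xi=\E\xi(b^\top U)=O(1/d)$, and it vanishes for odd $\beta$.

\begin{theorem}[\cite{CS}, Theorem 1; see also \cite{JT}]\label{thm:CS}
If $\zeta$ has degree at least two, then
\[
\lim_{d\to\infty}\frac{\E\max_b\Xi_\zeta(b)}{\sqrt d}=\min_\phi\Q_\zeta(\phi),\qquad \Q_\zeta(\phi)=\frac12\left\{\zeta'(0)\phi(0)+\int_0^1\Big(\zeta''\phi+\frac1\phi\Big)\right\},
\]
where $\phi$ ranges over the continuous, positive, nonincreasing, concave functions on $[0,1]$.
\end{theorem}
In \cite{CS} the linear term is a deterministic field of strength $\sqrt{\zeta'(0)}$. This is equivalent by rotational invariance, since $\|N\|/\sqrt d\to1$ in $L^1$.

\begin{theorem}[Guerra's bound, \cite{Gu}; see also \cite{Ta06} and \cite{Pa}, Chapter 3]\label{thm:Guerra}
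Let $\zeta$ be even, and let $a$ be continuous on $\Sigma=\sqrt d\,\Sp$. Let $\gamma$ be positive, nondecreasing and equal to $\gamma_i$ on $[q_i,q_{i+1})$, where $0=q_0<\dots<q_k=1$. Put $\Lambda_k(y)=\max_{\sigma\in\Sigma}\{a(\sigma)+y^\top\sigma\}$ and
\[
\Lambda_i(y)=\frac1{\gamma_i}\log\E\exp\Big(\gamma_i\Lambda_{i+1}\big(y+\sqrt{\zeta'(q_{i+1})-\zeta'(q_i)}\,N\big)\Big).
\]
Then
\[
\E\max_{\sigma\in\Sigma}\big\{a(\sigma)+\sqrt d\,\Xi_\zeta(\sigma/\sqrt d)\big\}\le\Lambda_0(0)-\frac d2\int_0^1q\zeta''(q)\gamma(q)\dd q .
\]
\end{theorem}
Guerra's interpolation uses only that $\zeta$ is convex and $\|\sigma\|$ is constant. The form above results from the reference measure $e^{\lambda a(\sigma)}\dd\sigma$, inverse temperature $\lambda$ and order parameter $\gamma/\lambda$, on dividing by $\lambda$ and letting $\lambda\to\infty$.

For a pseudo-metric space $\A$, let $\gamma_2(\A)=\inf\sup_{a\in\A}\sum_{k\ge0}2^{k/2}\operatorname{dist}(a,\A_k)$. The infimum is over subsets with $|\A_0|=1$ and $|\A_k|\le2^{2^k}$.

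\begin{theorem}[\cite{Ta14}, Chapter 2]\label{thm:MM}
A centred Gaussian process $V$ satisfies $\gamma_2(\A)\le C\,\E\sup_\A V$, where $\A$ carries the $L^2$-distance of $V$. If $V$ is any continuous process with $\|V(a)-V(a')\|_{\rm sg}\le\operatorname{dist}(a,a')$, then $\sup_{a,a'}|V(a)-V(a')|\le C(\gamma_2(\A)+u\operatorname{diam}\A)$ with probability at least $1-Ce^{-u^2}$.
\end{theorem}

We need four further results.
\begin{enumerate}[label=(F\arabic*)]
\item \cite{Be}: If $Y,Y_1,\ldots,Y_n$ are iid. and centred in $\R^k$ with identity covariance, then the normal approximation of $n^{-1/2}\sum_jY_j$ has error at most $Ck^{1/4}\E\|Y\|^3/\sqrt n$ on convex sets.
\item \cite{CCK}, Corollary 2.1: A continuous centred Gaussian process $V$ with unit variances on a compact set satisfies $\sup_x\Pb(|\,\|V\|_\infty-x|\le w)\le4w(\E\|V\|_\infty+1)$.
\item \cite{DS}: The spectral norm of a $k\times d$ standard normal matrix exceeds $\sqrt k+\sqrt d+u$ with probability at most $e^{-u^2/2}$.
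\item \cite{TW,Jo,EK,RRV}: Let $F_1$ be the Tracy--Widom distribution function. It is continuous, and $\log(1-F_1(x))\sim-\frac23x^{3/2}$ as $x\to\infty$. For a $d\times d$ GOE matrix with off-diagonal variance one, $d^{1/6}(\lambda_{\max}-2\sqrt d)$ has limit law $F_1$. For iid. copies $N_j$ of $N$ and $n,d\to\infty$, so has
\[
\frac{\lambda_{\max}\big(\sum_{j\le n}N_jN_j^\top\big)-(\sqrt n+\sqrt d)^2}{(\sqrt n+\sqrt d)(n^{-1/2}+d^{-1/2})^{1/3}} .
\]
\end{enumerate}

\section{Technical lemmas and proofs}\label{app:B}
In this appendix we assume \eqref{eq:range}. For $I\subset\{1,\ldots,n\}$, let $\Pi_I$ be the orthogonal projection onto the span of $U_j$, $j\in I$. Put $J(b)=\{j:|b^\top X_j|>\ell^2\}$.

\begin{lemma}\label{lem:large}
W.o.p., for all $b\in\Sp$ and all $I$ with $|I|\le d/\ell^2$,
\[
\sum_{j=1}^n(b^\top X_j)^2\le Cn,\qquad\sum_{j\in I}(b^\top U_j)^2\le(1+o(1))\|\Pi_Ib\|^2,\qquad\sum_{j\in J(b)}(b^\top U_j)^2\le2 .
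\]
\end{lemma}
\begin{proof}
Write $U_j=N_j/\|N_j\|$. W.o.p., $\|N_j\|^2=(1+o(1))d$ for all $j$. The first bound follows from (F3). For the second, apply (F3) with $u=\sqrt d\,\ell^{-1/4}$ to each of the $e^{O(d/\ell)}$ sets $I$. If $J(b)$ had a subset of size $\lfloor d/\ell^2\rfloor$, the sum over this subset would exceed $\ell^2/2$, contradicting the second bound. So the second bound applies to $I=J(b)$.
\end{proof}

Write $\G_nh(X)=n^{-1/2}\sum_j(h(X_j)-\E h(X))$. A locally Lipschitz function $h$ on $\R^2$, which may depend on $d$ and $t$, is \emph{admissible} if $|h|+\|\nabla h\|\le C\min(1+|x|+|y|,\ell)^C$. This includes functions of $x$ alone.

\begin{lemma}\label{lem:chain}
Let $h$ be admissible and $k\in\{0,1,2\}$. For $\theta=(b,c,v)$ with $b,c,v$ in the unit ball, put $h_\theta=h(b^\top X,c^\top X)(v^\top X)^k$. W.o.p., for all $\theta,\theta'$,
\[
|\G_nh_\theta-\G_nh_{\theta'}|\le\sqrt d\,\big(C\|\theta-\theta'\|^{1/2}+o(1)\big),\qquad|\G_nh_\theta|\le C\sqrt d .
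\]
\end{lemma}
\begin{proof}
Take $2^{-i}$-nets $\Theta_i$ of cardinality at most $e^{C(i+1)d}$, $0\le i\le i_1$. Since $\theta\mapsto\G_nh_\theta$ is $d^C$-Lipschitz, we can choose $i_1=O(\ell)$ so that passing to $\Theta_{i_1}$ costs at most $1$. Let $Y=h_\theta-h_{\theta'}$ for two points of $\Theta_i\cup\Theta_{i+1}$ at distance at most $4\cdot2^{-i}$. H\"older's inequality gives $\|Y\|_{L^4}\le C2^{-i}$. Moreover $\|Y\|_{L^p}\le p\ell^C$, since $k\le2$. Hence
\[
\E|Y|^p\le\|Y\|_{L^4}^2(\E|Y|^{2p-4})^{1/2}\le C4^{-i}p!\,\ell^{C(p-2)},\qquad p\ge2 .
\]
By Bernstein's inequality and a union bound, w.o.p. all these differences satisfy
\[
|\G_nY|\le C2^{-i}\sqrt{(i+1)d}+\ell^Cd/\sqrt n .
\]
Sum along the chains of $\theta$ and $\theta'$, starting at the level where $2^{-i}$ is comparable to $\|\theta-\theta'\|$. As $\ell^Cd/\sqrt n=o(\sqrt d)$, the first claim follows. The second is the case $\theta'=0$.
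\end{proof}

Fix a smooth even function $\chi_0$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\chi(x)=\chi_0(x/\ell^2)$ and
\[
H^\chi(b)=\G_n(f\chi)(b^\top X),\qquad W^\chi=\sqrt t\,H^\chi+\sqrt{1-t}\,G .
\]
Inserting factors $\chi$ changes the mean of a polynomial in projections of $X$ by a negligible amount. Therefore
\begin{equation}\label{eq:trunc}
|W(b)-W^\chi(b)|\le r_n\sqrt d\sum_{j\in J(b)}|b^\top U_j|^\beta+o(1).
\end{equation}
Splitting sums in this way, Lemmas \ref{lem:large} and \ref{lem:chain} give w.o.p., for fixed $p\ge2$,
\begin{equation}\label{eq:size}
\|W\|_\infty\le C\sqrt d,\qquad\max_{b\in\Sp}\frac1n\sum_{j=1}^n|b^\top X_j|^p\le C\Big(1+\frac{d^{p/2}}n\Big).
\end{equation}

The next lemma says that an independent process is small on the near-maximizers of $|W|$.

\begin{lemma}\label{lem:width}
Let $\delta(b)=\|W\|_\infty-|W(b)|$. Let $V$ be a continuous process on $\Sp\times\Sp$. Suppose that, conditionally on a $\sigma$-field for which $W$ is measurable, w.o.p.
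\[
\|V(b,c)\|_{\rm sg}\le\kappa,\qquad\|V(b,c)-V(b',c')\|_{\rm sg}\le\kappa(\|b-b'\|+\|c-c'\|)
\]
for all arguments. Then w.o.p., for all $b,c\in\Sp$,
\[
|V(b,c)|\le C\kappa\big(d^{1/4}\sqrt{\delta(b)+\delta(c)}+\ell\big).
\]
The same holds if one summand is deleted from $H$.
\end{lemma}
\begin{proof}
Deleting a summand does not affect the argument. Fix $\delta\in[d^{-1/2},C\sqrt d]$ and put $u=d^{1/4}\sqrt\delta+\ell$. For $\varsigma=\pm1$ let $\A^\varsigma=\{b:\varsigma W(b)\ge\|W\|_\infty-\delta\}$, and let $\A=\A^+\cup\A^-$. It suffices to show that $\gamma_2(\A)\le Cu$ w.o.p. for the Euclidean distance. We can then apply Theorem \ref{thm:MM} on $\A\times\A$ for the $O(\ell)$ dyadic values of $\delta$.

Given the sample, let $Y_j$ be independent and uniform on the spheres of radius $\sqrt d$ in $X_j^\perp$. Let $G'$ be an independent copy of $G$. Define $W^\theta$ like $W$, with $X_j\cos\theta+Y_j\sin\theta$ and $G\cos\theta+G'\sin\theta$ in place of $X_j$ and $G$. Dots denote derivatives in $\theta$. The law of $(W^\theta,\dot W^\theta)$ does not depend on $\theta$, and
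\[
\dot W^0(b)=\sqrt{t/n}\sum_jf'(b^\top X_j)\,b^\top Y_j+\sqrt{1-t}\,G'(b).
\]
As a function of $\theta$, $W^\theta(b)$ is a trigonometric polynomial of degree at most $\beta$. Applying \eqref{eq:size} at $2\beta+1$ equidistant angles gives $\sup_\theta\|\ddot W^\theta\|_\infty\le C\sqrt d$ w.o.p.

Let $\theta=\sqrt\delta\,d^{-1/4}$, and let $b^\theta$ be a maximizer of $|W^\theta|$, chosen as a measurable function of $W^\theta$. Then $\dot W^\theta(b^\theta)$ has the law of $\dot W^0(b^0)$. By \eqref{eq:size} with $p=2\beta-2$, the latter w.o.p. has bounded sub-Gaussian norm given the sample and $G$. So $|\dot W^\theta(b^\theta)|\le\ell$ w.o.p. Two Taylor expansions now give, for $b\in\A^\varsigma$,
\[
\|W\|_\infty-\delta+\theta\varsigma\dot W^0(b)-C\theta^2\sqrt d\le\|W^\theta\|_\infty\le\|W\|_\infty+\theta\ell+C\theta^2\sqrt d .
\]
Hence $\sup_{\A^\varsigma}\varsigma\dot W^0\le Cu$ w.o.p. Since $\E\|\dot W^0\|_\infty^2\le d^C$, Markov's inequality shows that w.o.p. the conditional mean of this supremum, given the sample and $G$, is also at most $Cu$.

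Multiply the $Y_j$ by independent positive factors $\varrho_j$ that make them standard normal in $X_j^\perp$. By the contraction principle the conditional mean grows at most by the factor $\E\max(1,\varrho_1,\ldots,\varrho_n)\le2$. The process is now conditionally Gaussian. With $R=b^\top c$ and $P_j$ the projection onto $X_j^\perp$, its increments have variance
\[
\frac tn\sum_j\big\|P_j\big(f'(b^\top X_j)b-f'(c^\top X_j)c\big)\big\|^2+2(1-t)a_d(\xi(1)-\xi(R)).
\]
We have $\xi(1)-\xi(R)\ge\xi(1)(1-|R|)$. By Lemma \ref{lem:large}, for all but $Cn/d$ indices $j$ the projection of $X_j$ onto the span of $b,c$ has squared length at most $d/2$. For these $j$ the summand is at least $\frac12(1-R^2)\min\{f'(b^\top X_j)^2,1\}$. By Lemma \ref{lem:chain} the average of these minima is bounded below, uniformly in $b$. So w.o.p. all increment variances are at least $C^{-1}\min_\pm\|b\pm c\|^2$.

Theorem \ref{thm:MM} gives $\gamma_2(\A^\varsigma)\le Cu$ for the pseudo-metric $\min_\pm\|b\pm c\|$. Merge the approximating sets of $\A^+$ and $\A^-$, adjoin their negatives, and shift the index by two. Since $\A=-\A$, this proves $\gamma_2(\A)\le Cu$ for the Euclidean distance.
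\end{proof}

Let $\G$ be the centred Gaussian process with the covariance of $\G_n$, independent of all other variables. Then
\[
\widetilde W(b)=\sqrt t\,\G f(b^\top X)+\sqrt{1-t}\,G(b)
\]
is a copy of $G$. By Dudley's bound and concentration, replacing $f$ by $f\chi$ here changes $\widetilde W$ by $o(1)$, uniformly in $b$ and w.o.p.

\begin{lemma}\label{lem:first}
Let $h$ be admissible, let $\Theta\subset\Sp\times\Sp$ be compact, and let $a$ be a deterministic function on $\Theta$ with Lipschitz constant at most $d$. Then w.o.p., uniformly in $\Theta$ and $a$,
\[
\max_\Theta\{a+\G_nh(b^\top X,c^\top X)\}=\max_\Theta\{a+\G h(b^\top X,c^\top X)\}+o(\sqrt d).
\]
\end{lemma}
\begin{proof}
By McDiarmid's inequality and Gaussian concentration, w.o.p. both maxima are within $\ell^C$ of their means. To compare the means, pass to a net of $e^{Cd\ell}$ points at cost $O(1)$. Replace the maximum by $\lambda^{-1}\log\sum\exp(\lambda\,\cdot)$ with $\lambda=\sqrt d\,\ell^2$, at cost $O(\sqrt d/\ell)$. The third derivative of this function in a direction $v$ is at most $C\lambda^2\|v\|_\infty^3$.

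Now replace the centred summands $Y/\sqrt n$ one at a time by $(Y'+Y'')/\sqrt{2n}$, with independent copies $Y',Y''$ of $Y$. The first two moments agree, so passing from $\G_n$ to $\G_{2n}$ changes the mean by at most $\lambda^2\ell^C/\sqrt n$. Sum over $n,2n,4n,\ldots$ and use the central limit theorem on the fixed net. The total change is at most $\ell^Cd/\sqrt n=o(\sqrt d)$.
\end{proof}

Put $\Gamma(s)=\sup_{0\le q\le1}\{e(q)+sq^{\beta/2}\}$ for $s\ge0$. By \eqref{eq:s}, $\Gamma(s)=e(0)$ for $s\le s_\beta$, and $\Gamma(s)>e(0)$ for $s>s_\beta$.

\begin{lemma}\label{lem:spike}
Fix $s\ge0$ and $k\in\N$. The following statements hold w.o.p.
\begin{enumerate}[label=\roman*)]
\item $\max_b\{W^\chi(b)+s\sqrt d\,(b^\top U_1)^\beta\}=\sqrt d\,(\Gamma(s)+o(1))$.
\item $|W^\chi(b)|+s\sqrt d\,\|\Pi_Ib\|^\beta\le\sqrt d\,(\Gamma(s)+o(1))$ for all $b\in\Sp$ and $|I|\le k$.
\item $\|G\|_\infty=\sqrt d\,(e(0)+o(1))$. If $\beta\ge3$, then $\|W\|_\infty\ge\sqrt d\,(e(0)-o(1))$.
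\end{enumerate}
\end{lemma}
\begin{proof}
Fix $v\in\Sp$ and $m\in(-1,1)$, and put $q=m^2$. On the band $\{b:b^\top v=m\}$, the process $G$ has the increments of $\sqrt{a_d}\,\Xi_\zeta$ in dimension $d-1$, where $\zeta(x)=\xi(q+(1-q)x)-\xi(q)$. Substitute $q+(1-q)x$ for $x$ and $(1-q)\phi$ for $\phi$. This turns $\min\Q_\zeta$ into $e(q)$.

By Theorem \ref{thm:CS} and concentration, the maxima of $G$ and $-G$ over the band are $\sqrt d\,(e(q)+o(1))$ w.o.p. This is also true for $m=\pm1$. The maxima are w.o.p. $C\sqrt d$-Lipschitz in $\arccos m$, so the statement is uniform in $m$. It follows that w.o.p.
\begin{equation}\label{eq:band}
\max_b\{\pm G(b)+s\sqrt d\,|b^\top v|^\beta\}=\sqrt d\,(\Gamma(s)+o(1)),
\end{equation}
and the same holds with $(b^\top v)^\beta$ in place of $|b^\top v|^\beta$. Lemma \ref{lem:first}, applied conditionally on $G$, transfers this from the copy $\widetilde W$ of $G$ to $W^\chi$.

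Replacing $X_j$, $j\in I$, by independent copies changes $W^\chi$ by $o(1)$ and makes it independent of these observations. So $v$ may be any function of $(U_j)_{j\in I}$. The choice $v=U_1$ gives i). For ii), let $v$ run through an $\eps$-net of bounded size of the unit sphere in the range of $\Pi_I$, and take a union bound over the $O(n^k)$ sets $I$.

The first part of iii) is \eqref{eq:band} with $s=0$. For the second, let $b$ maximize $W^\chi$. By i) with $s=0$ and ii) with $s=s_\beta$, we have $\max_j|b^\top U_j|=o(1)$. As $\beta\ge3$, Lemma \ref{lem:large} and \eqref{eq:trunc} give $W(b)=W^\chi(b)+o(\sqrt d)$.
\end{proof}

The last lemma is deterministic and concerns $\beta=4$, where $\xi/144$ equals $\zeta(x)=x^2/2+x^4/6$. The shape of the minimizer in its proof was predicted in \cite{CL}; rigorous phase diagrams are given in \cite{JT,AZ}. We verify what we need directly. Let $\nu$ be the semicircle law on $[-2,2]$ and $m(z)=\int(z-x)^{-1}\nu(\mathrm dx)$. Recall that $m(y+1/y)=y$ for $0<y\le1$.

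\begin{lemma}\label{lem:parisi}
Let $\zeta(x)=x^2/2+x^4/6$. There are $q_*>0$ and a bounded nondecreasing $\gamma\ge0$ such that $z(q)=2+\int_0^q2x^2\gamma(x)\dd x$ satisfies $z(q)\le2+q^4$ on $[0,q_*]$ and
\begin{equation}\label{eq:touch}
\min_\phi\Q_\zeta(\phi)=\frac12\int_0^1\big\{z(q)+2q^2m(z(q))\big\}\dd q .
\end{equation}
\end{lemma}
\begin{proof}
The function $\omega(x)=\zeta''(x)^{-1/2}=(1+2x^2)^{-1/2}$ is strictly concave on $[0,\frac12]$ and strictly convex on $[\frac12,1]$. For $q\in[0,\frac14]$, let $\phi_q$ be the affine function on $[q,1]$ with
\[
\phi_q(q)=\omega(q),\qquad\frac{\phi_q(q)}{\phi_q(1)}=\frac{1+\frac23(1+q+q^2)}{1+2q^2}.
\]
This choice gives $\int_q^1(\phi_q^{-2}-\zeta'')=0$. Consider the continuous function
\[
D(q)=(1-q)^{-2}\int_q^1(1-x)\big(\phi_q(x)^{-2}-\zeta''(x)\big)\dd x .
\]
The ratio $\phi_q(q)/\phi_q(1)$ equals $5/3$ both at $q=0$ and at $q=\frac14$. With $\mu=\log\frac53-\frac25=0.1108\ldots$, integration gives
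\[
D(0)=\tfrac{25}4\mu-\tfrac23>0,\qquad D(\tfrac14)=\tfrac{25}{32}(9\mu-1)<0 .
\]
Choose $q_*\in(0,\frac14)$ with $D(q_*)=0$. Let $\phi=\omega$ on $[0,q_*]$ and $\phi=\phi_{q_*}$ on $[q_*,1]$. Define $\eta$ by $\eta''=\phi^{-2}-\zeta''$ and $\eta=0$ on $[0,q_*]$. Then $\eta$ and $\eta'$ vanish at $q_*$ and at $1$.

On $[q_*,1]$ the function $\eta''$ is orthogonal to all affine functions, so it changes sign at least twice. It has the sign of $\omega-\phi$, which vanishes at $q_*$ and whose derivative first strictly decreases and then strictly increases. By Rolle's theorem, $(\omega-\phi)'(q_*+)>0$ and the signs of $\eta''$ are $+,-,+$. Hence $\phi$ is concave and decreasing, and $\eta\ge0$. For any competitor $\tilde\phi$, convexity of $\Q_\zeta$ gives
\[
\Q_\zeta(\tilde\phi)-\Q_\zeta(\phi)\ge-\frac12\int_{q_*}^1\eta''(\tilde\phi-\phi)=-\frac12\int_{q_*}^1\eta\dd\tilde\phi'\ge0 .
\]
So $\phi$ is the minimizer.

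Put $\gamma=-\phi'$. On $[0,q_*)$ we have $\gamma(q)\le2q$, which gives the bound on $z$. On $(q_*,1]$, $\gamma$ is a constant $\gamma_*$. The function $\tilde z=\phi+1/\phi$ satisfies $m(\tilde z)=\phi$, $\tilde z(0)=2$ and $\tilde z'=\gamma\,(2q^2+\eta'')$. Thus $\tilde z-z=\gamma_*\eta'$. In particular $z=\tilde z$ on $[0,q_*]\cup\{1\}$ and $\int_0^1z=\int_0^1\tilde z$. Moreover
\[
\int_{q_*}^12q^2m(z(q))\dd q=\frac1{\gamma_*}\int_{z(q_*)}^{z(1)}m(y)\dd y=\int_{q_*}^1(2q^2+\eta'')\phi\dd q=\int_{q_*}^12q^2\phi\dd q .
\]
So the right-hand side of \eqref{eq:touch} equals $\frac12\int_0^1(\phi+1/\phi+2q^2\phi)\dd q=\Q_\zeta(\phi)$.
\end{proof}

\section{Proofs of main results}\label{app:C}

\begin{proof}[\bf Proof of Proposition \ref{prop:deloc}]
All statements hold w.o.p., simultaneously for all $b$ as in the proposition. We first show
\begin{equation}\label{eq:macro}
r_n\max_j|b^\top U_j|^{\beta-2}=o(1).
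\end{equation}
For $\beta=2$ this says $d/n\to0$. Let $\beta\ge3$ and $\limsup r_n<s<s_\beta$. Fix $\eps>0$ and put $I=\{j:|b^\top U_j|>\eps\}$. By Lemma \ref{lem:large}, $|I|\le2/\eps^2$ and
\[
\sum_{j\in J(b)}|b^\top U_j|^\beta\le\|\Pi_Ib\|^\beta+2\eps^{\beta-2}+o(1).
\]
Combine this with \eqref{eq:trunc} and with Lemma \ref{lem:spike} ii) at the value $s_\beta$. We get
\[
|W(b)|/\sqrt d\le e(0)-(s_\beta-s)\|\Pi_Ib\|^\beta+2s\eps^{\beta-2}+o(1).
\]
By Lemma \ref{lem:spike} iii), the left-hand side is at least $e(0)-o(1)$. So $\|\Pi_Ib\|^\beta\le C\eps^{\beta-2}+o(1)$. Since $\max_j|b^\top U_j|\le\max(\eps,\|\Pi_Ib\|)$ and $\eps$ is arbitrary, \eqref{eq:macro} follows.

Now fix $j$. Let $W^{(j)}$ be $W$ without its $j$th summand, and put $\delta_j(c)=\|W^{(j)}\|_\infty-|W^{(j)}(c)|$. Since $X_j$ is independent of $W^{(j)}$, Lemma \ref{lem:width} yields
\[
(c^\top X_j)^2\le C\big(\sqrt d\,\delta_j(c)+\ell^2\big)\quad\text{for all }c\in\Sp .
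\]
At a maximizer $c$ of $|W^{(j)}|$, this gives $\|W\|_\infty\ge\|W^{(j)}\|_\infty-\ell^C/\sqrt n\ge\|W^{(j)}\|_\infty-d^{-1/2}$. With $x=|b^\top X_j|$ it follows that $\delta_j(b)\le3d^{-1/2}+x^\beta/\sqrt n$. Therefore
\[
x^2\le C\ell^2+Cx^\beta\sqrt{d/n}=C\ell^2+Cr_n|b^\top U_j|^{\beta-2}x^2 .
\]
By \eqref{eq:macro} the last term is at most $x^2/2$. A union bound over $j$ finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:comp} i)]
\emph{Smoothing.} Fix a smooth nondecreasing $\Phi_0$ with $\Phi_0=0$ on $(-\infty,0]$ and $\Phi_0=1$ on $[1,\infty)$, and let $\Phi=\Phi_0((\cdot-x_0)/w)$. Then
\[
\Delta_{n,\beta}(d)\le Q_d(w)+\sup_{x_0}|\E\Phi(\|H\|_\infty)-\E\Phi(\|G\|_\infty)| .
\]
All estimates below are uniform in $x_0$. Let $\mathcal N$ be a symmetric $d^{-2}$-net of $\Sp$ with at most $e^{Cd\ell}$ points. For $p=(\varsigma,b)\in\{\pm1\}\times\mathcal N$ write $W(p)=\varsigma W(b)$, and put
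\[
F_t=\lambda^{-1}\log\sum_pe^{\lambda W_t(p)},\qquad\lambda=d^3 .
\]
By \eqref{eq:size} and the Lipschitz bound for polynomials, $\E|F_t-\|W_t\|_\infty|\le Cd^{-3/2}=o(w)$. It thus suffices to bound $\E\Phi(F_1)-\E\Phi(F_0)$.

Let $\langle\cdot\rangle$ denote the average over independent $p,p'$ drawn with weights proportional to $e^{\lambda W(p)}$. W.o.p., the $p$ with $W(p)<\|W\|_\infty-d^{-1/2}$ have negligible total weight. By Proposition \ref{prop:deloc}, the remaining $p=(\varsigma,b)$ have $J(b)=\emptyset$. All integrands below have second moments at most $d^C$, so exceptional events and exceptional $p$ contribute negligibly.

\emph{Interpolation.} The Laplace--Beltrami operator of $\sqrt d\,\Sp$ acts on functions of $x=b^\top X$ by
\[
\mathcal Lx^k=k(k-1)x^{k-2}-\frac{k(k+d-2)}d\,x^k .
\]
Since $f(b^\top X)$ is centred, there is a polynomial $g$ with $-\mathcal Lg=f$. It has degree $\beta$, the parity of $\beta$ and bounded coefficients. With $x=b^\top X$ and $y=c^\top X$, the scalar product of the spherical gradients of $g(x)$ and $f(y)$ is
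\[
\tau(b,c)=g'(x)f'(y)\big(b^\top c-xy/d\big).
\]
Integration by parts on the sphere gives $\E\tau(b,c)=\E G(b)G(c)$. Let $K(b,c)=n^{-1/2}\G_n\tau(b,c)$, and put $K(p,p')=\varsigma\varsigma'K(b,c)$ for $p=(\varsigma,b)$, $p'=(\varsigma',c)$. For any kernel write
\[
K^\circ(p,p')=K(p,p)+K(p',p')-K(p,p')-K(p',p).
\]
Differentiate in $t$, and integrate by parts in each $X_j$ and in $G$. This gives
\begin{equation}\label{eq:interp}
\frac{\mathrm d}{\mathrm dt}\E\Phi(F_t)=\frac12\E\big[\Phi''(F_t)\langle K\rangle\big]+\frac\lambda4\E\big[\Phi'(F_t)\langle K^\circ\rangle\big].
\end{equation}
Let $D(p,p')$ be the variance of $G(p)-G(p')$. Gaussian integration by parts also gives $\E\langle G(p)\rangle=\frac12\lambda\sqrt{1-t}\,\E\langle D\rangle$. Since $\E\|G\|_\infty\le C\sqrt d$,
\begin{equation}\label{eq:overlap}
\lambda\,\E\langle D\rangle\le C\sqrt{d/(1-t)} .
\end{equation}

\emph{The kernel bound.} We claim that w.o.p., whenever $J(b)=J(c)=\emptyset$ and up to negligible additive errors,
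\begin{equation}\label{eq:kernel}
|K(p,p')|\le C\sqrt{d/n},\qquad|K^\circ(p,p')|\le C\sqrt{d/n}\,D(p,p').
\end{equation}
For such $b,c$ we may replace $\tau$ by $\tau\chi(x)\chi(y)$ at negligible cost. The resulting kernel $\tilde K$ is smooth for $b,c$ in the unit ball. Consider $\tau\chi(x)\chi(y)$ and its mixed derivative with respect to $b$ and $c$ in one unit direction $v$. Both are sums of boundedly many functions $h_\theta$ as in Lemma \ref{lem:chain}, with bounded deterministic coefficients. So $\tilde K$ and its mixed derivative are uniformly at most $C\sqrt{d/n}$. Integrating the mixed derivative in both variables along the segment from $c$ to $b$ yields
\[
|\tilde K^\circ(b,c)|\le C\sqrt{d/n}\,\|b-c\|^2 .
\]
Replacing $(\varsigma',c)$ by $((-1)^\beta\varsigma',-c)$ changes neither $K$ nor $D$, so we may assume $b^\top c\ge0$. By \eqref{eq:rep}, we then have $D\ge\|b-c\|^2/C$ if $\varsigma=\varsigma'$, and $D\ge1/C$ otherwise. This proves \eqref{eq:kernel}.

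Insert \eqref{eq:kernel} and \eqref{eq:overlap} into \eqref{eq:interp} and integrate over $t$. The claim follows from $|\Phi'|\le C/w$ and $|\Phi''|\le C/w^2$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:comp} ii)]
We keep the notation of part i). Since $W$ is odd, we identify $(\varsigma,b)$ with $\varsigma b$, and $D(b,c)\ge\|b-c\|^2/C$. We also have $d/\sqrt n=O(1)$. The first term in \eqref{eq:interp} is $o(1)$ by \eqref{eq:kernel}. We show that the second is $o(1)/\sqrt{1-t}$.

By \eqref{eq:rep} we may write
\begin{equation}\label{eq:linear}
G(b)=3\sqrt{a_d}\,N^\top b+G_3(b),
\end{equation}
where $G_3$ has kernel $6a_d(b^\top c)^3$ and is independent of $N$. Let $c_0=N/\|N\|$ and $\A=\{b:W(b)\ge\|W\|_\infty-d^{-1/2}\}$. As $c_0$ is independent of the sample, w.o.p. $J(c_0)=\emptyset$.

\emph{Even statistics are small at optimal directions.} Let $P$ be a fixed polynomial with $P(-x,-y)=P(x,y)$. We claim that w.o.p.
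\begin{equation}\label{eq:even}
\G_nP(b^\top X,c^\top X)=o(\sqrt d)\quad\text{uniformly in }b\in\A,\ c\in\A\cup\{c_0\}.
\end{equation}
We may replace $P$ by $h=P\chi(x)\chi(y)$. Let $V=\G_nh(b^\top X,c^\top X)$ and $\widetilde V=\G h(b^\top X,c^\top X)$. Even and odd functions of $X$ are uncorrelated, so $\widetilde V$ is independent of $\widetilde W$. Fix $\kappa\ne0$. Apply Lemma \ref{lem:first} conditionally on $G$, and then Lemma \ref{lem:width} to the copy $\widetilde W$ of $G$. This gives
\begin{align*}
\max_{b,c}\{W^\chi(b)+W^\chi(c)+\kappa V(b,c)\}
&\le2\|\widetilde W\|_\infty+\max_{\delta\ge0}\{C|\kappa|d^{1/4}\sqrt\delta-\delta\}+o(\sqrt d)\\
&\le\sqrt d\,\big(2e(0)+C\kappa^2+o(1)\big).
\end{align*}
On $\A$ we have $W^\chi\ge\sqrt d\,(e(0)-o(1))$, by \eqref{eq:trunc}, Proposition \ref{prop:deloc} and Lemma \ref{lem:spike} iii). Hence $\kappa V\le(C\kappa^2+o(1))\sqrt d$ on $\A\times\A$. Small $\kappa$ of either sign give \eqref{eq:even} for $c\in\A$. For $c=c_0$, which is a function of $G$, apply the same argument to $\max_b\{W^\chi(b)+\kappa V(b,c_0)\}$.

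\emph{A decomposition of the kernel.} For $\beta=3$, the coefficients of $g'(x)-x^2-2$ are $O(1/d)$. So $\tau=\tau_0+\tau_1/d$ with $\tau_0=3(x^2+2)y^2\,b^\top c$. The proof of \eqref{eq:kernel} applies to $\tau_1$, so $\tau_1/d$ contributes $O(n^{-1/2})/\sqrt{1-t}$ to the second term of \eqref{eq:interp}. Put $\Psi(b)=4x^3X+(3x^4+6x^2)b$. Expanding both sides shows that, for $b,c\in\Sp$,
\begin{equation}\label{eq:decomp}
\tau_0^\circ(b,c)=(b-c)^\top\big(\Psi(b)-\Psi(c)\big)-(x-y)^4-\tfrac32\|b-c\|^2(x^2-y^2)^2 .
\end{equation}

Let $b,c\in\A$. We check that $\G_n$ maps each of the last two terms to $o(\sqrt d)\|b-c\|^2$, up to negligible errors. For the last term this is \eqref{eq:even}. For $(x-y)^4$ it follows from \eqref{eq:even} if $\|b-c\|\ge\eps$, where $\eps>0$ is fixed. If $0<\|b-c\|<\eps$, write $(x-y)^4=\|b-c\|^2(x-y)^2(v^\top X)^2$ with $v=(b-c)/\|b-c\|$. Apply Lemma \ref{lem:chain} to $h=(x-y)^2\chi(x)\chi(y)$ with $\theta=(b,c,v)$ and $\theta'=(b,b,v)$. Since $h_{\theta'}=0$, this gives the bound $(C\sqrt\eps+o(1))\sqrt d\,\|b-c\|^2$, and $\eps$ is arbitrary. By \eqref{eq:overlap}, the two terms contribute $o(d/\sqrt n)/\sqrt{1-t}$ to \eqref{eq:interp}.

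\emph{The first term of \eqref{eq:decomp}.} Let $\bar\Psi=n^{-1/2}\G_n\Psi$. Gaussian integration by parts in $N$ gives
\[
\frac\lambda2\E\Big[\Phi'(F_t)\big\langle(b-c)^\top(\bar\Psi(b)-\bar\Psi(c))\big\rangle\Big]
=\frac{\E\big[\Phi'(F_t)\|N\|\langle c_0^\top\bar\Psi(b)\rangle\big]}{3\sqrt{a_d(1-t)}}-\E\big[\Phi''(F_t)\langle c^\top\bar\Psi(b)\rangle\big].
\]
Now $c^\top\Psi(b)=4x^3y+(3x^4+6x^2)\,b^\top c$. By \eqref{eq:even}, $c^\top\bar\Psi(b)=o(\sqrt{d/n})$ for $b\in\A$ and $c\in\A\cup\{c_0\}$. Since $\E\|N\|\le\sqrt d$, the right-hand side is $o(1)/\sqrt{1-t}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:anti}]
i) This is (F2), since $G$ has constant variance of order one.

ii) By \eqref{eq:rep}, $G(b)$ has the law of $\sqrt{a_d}\,(b^\top Ab-\tr A/d)$, with $A$ a GOE matrix as in (F4). Hence
\begin{equation}\label{eq:GOE}
d^{1/6}\big(\max_b(\pm G(b))-2\sqrt d\big)\ \text{ has limit law }F_1 .
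\end{equation}
As $\|G\|_\infty$ equals one of these two maxima, the claim follows from the continuity of $F_1$.

iii) In the notation of \eqref{eq:linear}, put $M(r)=\max_b\{3\sqrt{a_d}\,r\,c_0^\top b+G_3(b)\}$. This function is convex, Lipschitz and independent of $\|N\|$, and $\|G\|_\infty=M(\|N\|)$. Since $1-R^3\le3(1-R)$ on $[-1,1]$, the Sudakov--Fernique inequality gives $\E M(\|N\|/2)\ge\sqrt{9/8}\,\E M(0)$. Also $\E M(0)\ge\sqrt d/C$. By concentration, $M(\sqrt d/2)-M(0)\ge\sqrt d/C$ with probability tending to one. On this event $M$ has slope at least $1/C$ on $[\sqrt d/2,\infty)$. The density of $\|N\|$ is bounded uniformly in $d$, and $\Pb(\|N\|<\sqrt d/2)\to0$. The claim follows.

iv) We perturb the spectrum of the quadratic part. That this part produces fluctuations through its spectral statistics goes back to \cite{ALR}; for lower bounds by perturbation see \cite{Ch19}.

Let $A$ be a GOE matrix with off-diagonal variance $1/d$, and let $\Xi$ be an independent centred Gaussian process with kernel $(b^\top c)^4/6$. For symmetric $B$ put
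\[
M(B)=\max_{\|\sigma\|^2=d}\Big\{\tfrac12\sigma^\top B\sigma+\sqrt d\,\Xi(\sigma/\sqrt d)\Big\}.
\]
Then $12M(A)$ has the law of $\sqrt d\max_b(\pm\Xi_\xi(b))$. By \eqref{eq:rep} and the tightness of $\sqrt d\,\bar\Xi_\xi$, it suffices to prove for each $L>0$ that
\begin{equation}\label{eq:diverge}
\sup_x\Pb(x\le M(A)\le x+L)\to0 .
\end{equation}

\emph{An upper bound for $M(B)$.} Let $\gamma$ and $z$ be as in Lemma \ref{lem:parisi}, let $z_\delta=z+\delta$ with $\delta>0$, and let $B$ be deterministic with $\lambda_{\max}(B)<2+\delta$. We claim that
\begin{equation}\label{eq:MB}
\frac{\E M(B)}d\le\frac12\int_0^1\Big\{z_\delta(q)+\frac{2q^2}d\tr(z_\delta(q)-B)^{-1}\Big\}\dd q .
\end{equation}
By approximation we may take $\gamma$ to be a positive step function, with $z$ defined from it as before. Apply Theorem \ref{thm:Guerra} to the mixture $x^4/6$ and $a(\sigma)=\frac12\sigma^\top B\sigma$. A Lagrange multiplier gives
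\[
\Lambda_k(y)\le\tfrac d2z_\delta(1)+\tfrac12y^\top(z_\delta(1)-B)^{-1}y .
\]
If $P-\gamma_iv$ is positive definite, then
\[
\frac1{\gamma_i}\log\E e^{\frac{\gamma_i}2(y+\sqrt vN)^\top P^{-1}(y+\sqrt vN)}=\frac12y^\top(P-\gamma_iv)^{-1}y+\frac12\int_0^v\tr(P-\gamma_iu)^{-1}\dd u .
\]
Iterating this, we obtain $\Lambda_0(0)\le\frac d2z_\delta(1)+\int_0^1q^2\tr(z_\delta(q)-B)^{-1}\dd q$. Since $z_\delta(1)-\int_0^1qz'(q)\dd q=\int_0^1z_\delta$, \eqref{eq:MB} follows.

\emph{The maximizer charges the spectral edge.} Fix $\eps\in(0,q_*^4)$. Let $h$ be smooth with values in $[0,1]$, equal to $0$ on $(-\infty,2-2\eps]$ and to $1$ on $[2-\eps,\infty)$, with $|h'|\le2/\eps$. Apply \eqref{eq:MB} conditionally on $A$ with $B=A-\eps h(A)$. Use $\lambda_{\max}(B)\le\lambda_{\max}(A)\to2$, the semicircle law and Gaussian concentration, and then let $\delta\to0$. This gives
\[
\frac{M(B)}d\le\frac12\int_0^1\Big\{z(q)+2q^2\int\frac{\nu(\mathrm dx)}{z(q)-x+\eps h(x)}\Big\}\dd q+o_\Pb(1).
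\]
On the other hand, $M(A)/d$ converges in probability to \eqref{eq:touch}, by Theorem \ref{thm:CS}. A maximizer $\sigma$ for $M(A)$ satisfies $\frac\eps2\sigma^\top h(A)\sigma\ge M(A)-M(B)$. Therefore
\begin{equation}\label{eq:edge}
\frac{\sigma^\top h(A)\sigma}d\ge\int_0^1\!\!\int\frac{2q^2h(x)\,\nu(\mathrm dx)\dd q}{(z(q)-x)(z(q)-x+\eps)}-o_\Pb(1)\ge\frac{\eps^{1/4}}C-o_\Pb(1).
\end{equation}
For the last step, restrict to $q\le\eps^{1/4}$ and $x\ge2-\eps$. There $z(q)-x\le2\eps$, and $\nu([2-\eps,2])\ge\eps^{3/2}/C$. Here and below, $C$ does not depend on $\eps$.

\emph{Integration by parts.} The matrix $A$ is standard normal for the scalar product $\frac d2\tr(BB')$ on symmetric matrices. Let $\lambda_1,\ldots,\lambda_d$ be its eigenvalues. The derivative of the vector field $A\mapsto h(A)$ is self-adjoint. Its eigenvalues are the divided differences $h[\lambda_i,\lambda_j]$, $i\le j$. So the Gaussian divergence $S$ of this field satisfies
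\[
\frac{\E S^2}{d^2}=\frac1{2d}\E\tr h(A)^2+\frac1{d^2}\E\sum_{i\le j}h[\lambda_i,\lambda_j]^2\longrightarrow\frac12\int h^2\dd\nu+\frac12\iint h[x,y]^2\,\nu(\mathrm dx)\nu(\mathrm dy).
\]
The limit is at most $C\eps$. Indeed, $h[x,y]=0$ unless one argument, say $x$, exceeds $2-2\eps$. In that case $|h[x,y]|\le C/\max(\eps,2-y)$, so the double integral is at most $C\eps^{3/2}\eps^{-1/2}$.

Let $\Phi$ be smooth and nondecreasing with bounded derivative, $0\le\Phi\le2L$, and $\Phi'\ge1$ on $[x,x+L]$. The function $M$ is Lipschitz, and its derivative at $A$ in the direction $h(A)$ is almost surely $\frac12\sigma^\top h(A)\sigma\ge0$. Hence
\[
\E\Big[\Phi'(M(A))\,\frac{\sigma^\top h(A)\sigma}{2d}\Big]=\frac{\E[\Phi(M(A))S]}d\le CL\sqrt\eps+o(1),
\]
uniformly in $x$. With \eqref{eq:edge}, the upper limit in \eqref{eq:diverge} is at most $CL\eps^{1/4}$. Let $\eps\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
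It suffices to prove each assertion along a further subsequence of an arbitrary subsequence.

\emph{Part i) and sufficiency in iii).} The functions $b\mapsto f(b^\top x)$, $\|x\|^2=d$, span a space of dimension $k\le d^\beta$. By rotational invariance, the standardized summands in this space have constant norm, which must be $\sqrt k$. So (F1) gives $\Delta_{n,\beta}(d)\le Cd^{7\beta/4}/\sqrt n$. This tends to zero if $n\ge d^{4\beta}$.

Otherwise the sequence is subcritical, and we combine Propositions \ref{prop:comp} and \ref{prop:anti}.
\begin{itemize}
\item For $\beta=2$, take $w=\eps d^{-1/6}$. The error term is $O(d^{7/6}/\sqrt n)=o(1)$. Let $\eps\to0$.
\item For $\beta=3$, we get $\limsup\Delta_{n,3}(d)\le Cw$ for each $w>0$.
\item For $\beta=4$, take $w=L/\sqrt d$. Then $\limsup\Delta_{n,4}(d)\le C(L^{-2}+L^{-1})$. Let $L\to\infty$.
\item For $\beta\ge5$, take $w=\eps/\sqrt d$. The error term is $O(d^{3/2}/\sqrt n)=o(1)$. Let $\eps\to0$.
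\end{itemize}

\emph{Part ii).} Here $d\to\infty$. The statement on $Z_\beta$ is the first part of Lemma \ref{lem:spike} iii), which does not involve $n$. Note that $d^{\beta-1}T_{n,\beta}=\|H\|_\infty^2/d$. Assume $r_n\to s\in(s_\beta,\infty]$. If $s=\infty$, conditioning on $U_1$ gives $H(U_1)=r_n\sqrt d+O_\Pb(1)$, which suffices.

If $s<\infty$, then \eqref{eq:range} holds. Let $b$ attain the maximum in Lemma \ref{lem:spike} i) for $t=1$. Part ii) of that lemma with $I=\{1,j\}$ gives $\|\Pi_Ib\|^\beta\le|b^\top U_1|^\beta+o(1)$. By Lemma \ref{lem:large} this forces $\max_{j\ge2}|b^\top U_j|=o(1)$. As in \eqref{eq:trunc}, the indices $j\ge2$ therefore contribute $o(\sqrt d)$ to $H(b)-H^\chi(b)$. The index $1$ contributes $r_n\sqrt d\,(b^\top U_1)^\beta+o(1)$. Hence $H(b)=\sqrt d\,(\Gamma(s)+o(1))$ w.o.p. The claim follows, because $\Gamma$ is nondecreasing and exceeds $e(0)$ on $(s_\beta,\infty)$.

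\emph{Necessity in iii).} Let $\beta=2$ and $d^{7/6}/\sqrt n\ge2a>0$. Write $N_j=\varrho_jX_j$, with independent radial factors that make the $N_j$ standard normal. W.o.p., $\max_j|\varrho_j^2-1|\le\ell/\sqrt d$.

If $n\le d^{5/4}$, this and (F4) give $\lambda_{\max}(\sum_jX_jX_j^\top)\ge n+2\sqrt{nd}+d-o_\Pb(d)$. So $\|H\|_\infty-2\sqrt d\to\infty$ in probability, and $\Delta_{n,2}(d)\to1$ by \eqref{eq:GOE}.

If $n\ge d^{5/4}$, then \eqref{eq:range} holds. We have
\[
\frac1{\sqrt n}\sum_j\big((b^\top N_j)^2-1\big)=H(b)+V(b),\qquad V(b)=\frac1{\sqrt n}\sum_j(\varrho_j^2-1)(b^\top X_j)^2 .
\]
Truncate $\varrho_j^2-1$ at $\pm1$ and recentre. W.o.p. this changes $V$ negligibly, and the new multipliers have sub-Gaussian norm at most $C/\sqrt d$. By \eqref{eq:size} with $p=4$, Lemma \ref{lem:width} applies conditionally on the sample with $\kappa^2=C(1/d+d/n)$. Thus w.o.p.
\[
\max_b(H+V)\le\|H\|_\infty+C\kappa^2\sqrt d+C\kappa\ell=\|H\|_\infty+o(d/\sqrt n).
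\]
By (F4), $d^{1/6}(\max_b(H+V)-2\sqrt d-d/\sqrt n)$ has limit law $F_1$. For $x\in\R$ and $u=2\sqrt d+xd^{-1/6}$, this and \eqref{eq:GOE} give
\[
\liminf\Pb(\|H\|_\infty>u)\ge1-F_1(x-a),\qquad\limsup\Pb(\|G\|_\infty>u)\le2(1-F_1(x)).
\]
The tail of $F_1$ decays faster than exponentially, so $1-F_1(x-a)>2(1-F_1(x))$ for some $x$. Hence $\liminf\Delta_{n,2}(d)>0$.
\end{proof}

\end{document}
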